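\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\T{\mathbf{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary lower bound for $w(3,k)$]{An elementary proof of
superpolynomial lower bounds for van der Waerden numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $[N]$ has a subset which is free of 3-term
arithmetic progressions, yet meets every progression in $[N]$ with at least
$e^{C\sqrt{\log N}}$ terms. Thus $w(3,k) \geq k^{c\log k}$. This contains
Green's superpolynomial lower bound and matches the best bound known, which is
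due to Cao. The Fourier analysis and lattice arguments of the earlier proofs
are replaced by Markov's inequality, applied once for each digit of a random
rotation.
\end{abstract}

\maketitle

\section{The result and its history}

For an integer $k \geq 3$, the van der Waerden number $w(3,k)$ is the least
$N$ for which every red/blue colouring of $[N] = \{1,\dots,N\}$ has a blue
arithmetic progression with three terms or a red one with $k$ terms. The work
of Kelley and Meka \cite{km} on Roth's theorem shows that
$w(3,k) \leq e^{(\log k)^{O(1)}}$.

Early lower bounds \cite{blr,li-shu} had the shape $k^{2-o(1)}$, and
computations led to the conjecture that the growth is at most quadratic
\cite{aks}. Green \cite[Theorem 1.1]{green} refuted this. His colouring of
$[N]$ avoids blue 3-term progressions and red progressions of length
$e^{C(\log N)^{3/4}(\log\log N)^{1/4}}$, and so gives
$w(3,k) \geq k^{c(\log k/\log\log k)^{1/3}}$. Hunter \cite{hunter} removed the
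hardest part of the proof, concerning random quadratic forms, and raised the
exponent to $c\log k/\log\log k$. Cao \cite{cao} recently refined Hunter's
argument and reached $c\log k$. All three proofs control the red progressions
by Fourier analysis on a high-dimensional torus. Hunter \cite{hunter-short}
has also given a short elementary argument, but it yields only
$w(3,k) \geq (1-o(1))k^2$.

Our purpose is to prove the strongest of these bounds by elementary means.

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ with the following property. For every
$N \geq 2$ one can colour $[N]$ red and blue so that no 3-term progression is
blue and every red progression has fewer than $e^{C\sqrt{\log N}}$ terms.
Moreover, $w(3,k) \geq k^{c\log k}$ for all $k \geq 3$.
\end{theorem}

This implies the theorems of Green and Hunter. The bound itself is Cao's, and
what is offered here is the proof. It occupies Sections \ref{colour-sec} to
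\ref{red-sec} and quotes no result from the literature.

\section{Overview and plan of the paper}

\subsection{Discussion}

The framework is Green's. Take a thin annulus $A$ in the torus
$\T^D = \R^D/\Z^D$, as in the Green--Wolf form \cite{green-wolf} of Behrend's
construction \cite{behrend}. Choose a rotation $\theta \in \T^D$, and colour
$n$ blue if $n\theta$ lies in one of $M$ random translates of $A$. Following
Cao, we place $A$ in a cube whose side $1/q$ does not depend on $D$. Green's
argument then rules out blue 3-term progressions, provided that $M$ is
somewhat smaller than $(q/4)^{D/3}$.

For the red progressions we use Hunter's idea of giving each of them many
independent chances to contain a blue point. Hunter and Cao obtain these
chances from random radii. We obtain them from the translates themselves, a
possibility which Hunter mentions in \cite[Section 1.1]{hunter}.

The difficulty is to show that each chance is not too small, for all common
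differences $d$ at once. In \cite{green,hunter,cao} one bounds the rank of the
frequencies which almost annihilate $d\theta$, arranges the translates to be
well distributed relative to every relevant lattice of frequencies, and then
uses kernels with non-negative Fourier transform to steer the orbit of
$d\theta$ towards them.

None of these steps is needed. It is enough to know that each long orbit
contains $(q/8)^D$ points at mutual distance at least $1/q$, wherever those
points may be. Since $A$ fills at least $8^{-D}$ of its cube, a random
translate of $A$ then meets the orbit with probability at least $64^{-D}$.
This does not depend on $q$, so by taking $q$ to be a large constant we can
afford $M = 128^D$ translates, which is ample.

To find the points, we generate a random $\alpha \in \T^D$ by revealing its
base $q$ digits \emph{from the least significant to the most significant}. At
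each step the new orbit contains two copies of the old one, displaced by a
fresh random shift, and so the number of well-spaced points almost always
grows by a factor $\frac32$. Enlarging a set by adjoining a random translate
of itself is an old device, familiar from the study of random subset sums
begun by Erd\H{o}s and R\'enyi \cite{erdos-renyi}. Its use here, inside a
single orbit, is the one ingredient which appears to be new.

\subsection{Plan of the paper}

We shall prove the following explicit statement.

\begin{theorem}\label{main-D}
For every positive integer $D$ we have $w(3,2^{1032D}) > 2^{D^2}$.
\end{theorem}

The first part of Theorem \ref{main} follows by taking
$D = \lceil\sqrt{\log_2 N}\rceil$ and restricting the colouring to $[N]$. For
the second part take $D = \lfloor (\log_2 k)/1032 \rfloor$ if
$k \geq 2^{1032}$, and use the trivial bound $w(3,k) \geq k$ otherwise.

Section \ref{notation-sec} fixes the parameters. Section \ref{colour-sec}
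defines the colouring and reduces Theorem \ref{main-D} to three propositions,
which are proved in Sections \ref{blue-sec}, \ref{good-sec} and \ref{red-sec}.

\subsection{Further comments}

The constant $1032$ has not been optimised. To improve more than the constant
would be a different matter. A colouring with no red progression of length $k$
has at least $\lfloor N/k\rfloor$ blue points, so replacing $C$ by $o(1)$ in
Theorem \ref{main} would give sets of size $Ne^{-o(\sqrt{\log N})}$ without
3-term progressions, far larger than Behrend's.

\section{Notation and parameters}\label{notation-sec}

Let $\pi : \R^D \to \T^D$ be reduction modulo $\Z^D$, and let $\mu$ be the
uniform probability measure on $\T^D$. For $x \in \T^D$, let $\Vert x\Vert$ be
the least value of $\Vert y\Vert_\infty$ with $\pi(y) = x$. If $x$ is uniform
on $\T^D$ then so is $dx$, for any nonzero integer $d$.

Theorem \ref{main-D} is trivial for $D < 1032$ (colour everything red), so we
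may certainly assume that $D \geq 100$. Put
\[
N := 2^{D^2}, \qquad q := 2^{24}, \qquad m := 43D, \qquad
X := q^m = 2^{1032D},
\]
\[
M := 2^{7D}, \qquad L := (q/8)^D = 2^{21D}, \qquad \delta := 2^{-D}/q.
\]
Thus $X$ is the forbidden length of a red progression. A set $S \subset \T^D$
is \emph{separated} if $\Vert s-s'\Vert \geq 1/q$ for all distinct
$s,s' \in S$.

\section{The colouring. Proof of the main theorem}\label{colour-sec}

On the cube $[0,1/q)^D \subset \R^D$ we have
$\Vert u\Vert_2^2 < D/q^2 = D4^D\delta^2$. The cube is therefore the union of
the $D4^D \leq 8^D$ annuli
\[
\{u \in [0,1/q)^D : t\delta^2 \leq \Vert u\Vert_2^2 < (t+1)\delta^2\},
\qquad t = 0,1,\dots,D4^D-1.
\]
Let $A$ be one with the largest volume, so that
\begin{equation}\label{A-large}
\mu(\pi(A)) \geq (8q)^{-D}.
\end{equation}

Call $\theta \in \T^D$ \emph{good} if, for every $d \in [N]$,
\begin{enumerate}
\item $\Vert d\theta\Vert \geq \delta$;
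\item the orbit $\{nd\theta : 0 \leq n < X\}$ has a separated subset of size
$L$.
\end{enumerate}

\begin{proposition}\label{good-prop}
There exists a good $\theta$.
\end{proposition}

Fix a good $\theta$, and let $x_1,\dots,x_M$ be independent uniform points of
$\T^D$. Colour $n \in [N]$ blue if
\[
n\theta \in \bigcup_{i=1}^M \big(x_i + \pi(A)\big),
\]
and red otherwise.

\begin{proposition}\label{blue-prop}
The probability that some 3-term progression is blue is at most $2^{-D}$.
\end{proposition}

\begin{proposition}\label{red-prop}
The probability that some $X$-term progression is red is at most $2^{-D}$.
\end{proposition}

Since $2^{-D}+2^{-D} < 1$, some choice of $x_1,\dots,x_M$ avoids both events.
Theorem \ref{main-D} therefore follows from the three propositions.

\section{No blue 3-term progressions}\label{blue-sec}

The argument of this section is that of \cite[Section 6]{green}, adapted to
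our parameters.

\begin{proof}[Proof of Proposition \ref{blue-prop}]
If $i,j,l \in [M]$ are not all equal then $x_i-2x_j+x_l$ is a nontrivial
integer combination of independent uniform points, and hence is uniform. So,
outside an event of probability at most $M^3(4/q)^D = 2^{-D}$, we have
\begin{equation}\label{centres}
\Vert x_i-2x_j+x_l\Vert \geq 2/q \quad \text{unless } i=j=l.
\end{equation}

Assume \eqref{centres}, and suppose that $n-d$, $n$, $n+d$ are blue for some
$d \in [N]$. Write
\[
(n-d)\theta = x_i+\pi(u_1), \quad n\theta = x_j+\pi(u_2), \quad
(n+d)\theta = x_l+\pi(u_3)
\]
with $u_1,u_2,u_3 \in A$. The vector $z := u_1-2u_2+u_3$ satisfies
$\Vert z\Vert_\infty < 2/q$ and $x_i-2x_j+x_l = -\pi(z)$. Hence $i=j=l$ by
\eqref{centres}. It follows that $z \in \Z^D$, and so $z=0$. The parallelogram
law now gives
\[
2\Vert u_2-u_1\Vert_2^2
= \Vert u_1\Vert_2^2 + \Vert u_3\Vert_2^2 - 2\Vert u_2\Vert_2^2 < 2\delta^2.
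\]
But $d\theta = \pi(u_2-u_1)$, so $\Vert d\theta\Vert < \delta$. This
contradicts property (1) of $\theta$.
\end{proof}

\section{Good rotations}\label{good-sec}

This section proves Proposition \ref{good-prop}. We begin with the effect of a
single digit.

\begin{lemma}\label{one-digit}
Let $S \subset \T^D$ be separated, with $1 \leq |S| \leq L$, and let
$y \in \R^D$. Choose $a \in \{0,\dots,q-1\}^D$ uniformly at random and put
$\beta := \pi((y+a)/q)$. Then, with probability at least $1-2^{1-2D}$, the set
$S \cup (S+\beta)$ has a separated subset of size at least $\frac32|S|$.
\end{lemma}

\begin{proof}
The coordinates of $\beta$ are independent, and each is uniform on $q$ equally
spaced points of the circle. An open arc of length $2/q$ contains at most two
of these points. Hence, for any $s,s' \in S$,
\[
\Prob\big(\Vert s+\beta-s'\Vert < 1/q\big) \leq (2/q)^D.
\]
Let $Z$ be the number of points of $S+\beta$ at distance less than $1/q$ from
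$S$. Then
\[
\Exp Z \leq |S|^2(2/q)^D \leq |S|\,L\,(2/q)^D = 4^{-D}|S|,
\]
so $\Prob(Z > |S|/2) \leq 2^{1-2D}$ by Markov's inequality. The other $|S|-Z$
points of $S+\beta$, together with $S$, form a separated set of size $2|S|-Z$.
\end{proof}

\begin{lemma}\label{orbit}
Let $\alpha$ be uniform on $\T^D$. The probability that
$\{n\alpha : 0 \leq n < X\}$ has no separated subset of size $L$ is at most
$2^{44D-2D^2}$.
\end{lemma}

\begin{proof}
Choose $y_0 \in [0,1)^D$ and $a_1,\dots,a_m \in \{0,\dots,q-1\}^D$ uniformly
and independently, and define
\[
y_j := (y_{j-1}+a_j)/q, \qquad j=1,\dots,m.
\]
In other words, each step inserts a new leading base $q$ digit in every
coordinate. By induction each $y_j$ is uniform on $[0,1)^D$, so we may take
$\alpha = \pi(y_m)$. Put
\[
O_j := \{\pi(ny_j) : 0 \leq n < q^j\},
\]
so that $O_m$ is the orbit in the statement. Since $\pi(qy_j) = \pi(y_{j-1})$,
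the terms with $n \equiv 0$ and $n \equiv 1 \pmod q$ show that
\begin{equation}\label{two-copies}
O_j \supseteq O_{j-1} \cup \big(O_{j-1}+\pi(y_j)\big).
\end{equation}
Let $r_j$ be the largest size of a separated subset of $O_j$. Then
$1 = r_0 \leq r_1 \leq \dots \leq r_m$, and we must bound $\Prob(r_m<L)$.

Say that step $j$ \emph{fails} if $r_{j-1} < L$ and $r_j < \frac32 r_{j-1}$.
Condition on $y_0,a_1,\dots,a_{j-1}$. These determine $y_{j-1}$, $O_{j-1}$ and
the outcomes of all earlier steps, while $a_j$ remains uniform. If
$r_{j-1} \geq L$ then step $j$ cannot fail. Otherwise, apply Lemma
\ref{one-digit} with $y = y_{j-1}$ and with $S$ a largest separated subset of
$O_{j-1}$. By \eqref{two-copies}, step $j$ fails with conditional probability
at most $2^{1-2D}$. Consequently, for any $D$ specified steps, the probability
that all of them fail is at most $(2^{1-2D})^D$.

Suppose that $r_m < L$. Then $r_j \geq \frac32 r_{j-1}$ at every step which
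does not fail. Since $(\frac32)^{42D} > 2^{21D} = L$, there are fewer than
$42D$ such steps, and so at least $D$ of the $m = 43D$ steps fail. Therefore
\[
\Prob(r_m<L) \leq \binom{m}{D}(2^{1-2D})^D
\leq 2^{43D}\cdot 2^{D-2D^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{good-prop}]
Choose $\theta \in \T^D$ uniformly. For each $d \in [N]$ the point $d\theta$
is uniform. So (1) fails for this $d$ with probability $(2\delta)^D$, and by
Lemma \ref{orbit} (2) fails with probability at most $2^{44D-2D^2}$. The
probability that $\theta$ is not good is thus at most
\[
N\big((2\delta)^D + 2^{44D-2D^2}\big) = (2/q)^D + 2^{44D-D^2} < 1. \qedhere
\]
\end{proof}

\section{Long progressions hit annuli}\label{red-sec}

\begin{proof}[Proof of Proposition \ref{red-prop}]
Fix a progression $P = \{n_0+nd : 0 \leq n < X\} \subset [N]$. A translate of
a separated set is separated, so by property (2) of $\theta$ the set
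$\{p\theta : p \in P\}$ has a separated subset $S$ of size $L$. Any two points
of $\pi(A)$ are at distance less than $1/q$, so the sets $s-\pi(A)$,
$s \in S$, are pairwise disjoint. By \eqref{A-large}, their union $U$
satisfies
\[
\mu(U) \geq L(8q)^{-D} = 2^{-6D}.
\]
If some $x_i$ lies in $U$ then some $s \in S$ lies in $x_i+\pi(A)$, and $P$
has a blue point. The set $U$ does not depend on $x_1,\dots,x_M$, and these
points are independent. Hence
\[
\Prob(P \text{ is red}) \leq (1-2^{-6D})^M \leq e^{-2^D}.
\]
There are at most $N^2 = 2^{2D^2}$ choices of $P$, and
$2^{2D^2}e^{-2^D} \leq 2^{-D}$ because $2^D \geq 2D^2+D$.
\end{proof}

All three propositions are now established, and with them Theorems
\ref{main-D} and \ref{main}.

\end{document}
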